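\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,titlesec}

\def\bC{{\bf C}}
\def\bD{{\bf D}}
\def\bZ{{\bf Z}}
\def\cB{{\cal B}}
\def\cU{{\cal U}}
\def\cp{{\rm cp}}
\def\cv{{\rm cv}}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\titleformat{\section}{\normalfont\bfseries}{\S\thesection.}{1em}{}

\begin{document}

\centerline{\bf Implosion in Complex Dimension 2, With and Without Parabolic Points}
\bigskip

\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{Introduction}

For a polynomial $f$ of one complex variable, the response of the Julia set $J$ and the filled Julia set $K$ to a perturbation can be read off from the periodic orbits.

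\begin{theorem*}[{[D, L]}]
Among polynomials of a fixed degree, $K$ is continuous at $f$ if and only if $f$ has no parabolic cycle, and $J$ is continuous at $f$ if and only if $f$ has neither a parabolic cycle nor a Siegel disk.
\end{theorem*}

We ask how much of this survives in two variables. We show that a semi-parabolic cycle which bifurcates always forces discontinuity, and that rotation domains never make the filled Julia set discontinuous. We also show that the criterion itself fails: there are points of discontinuity at which every cycle is hyperbolic.

By a {\sl H\'enon map} we mean a finite composition $F$ of maps $(x,y)\mapsto(P(x)-by,x)$, with $\deg P\ge2$ and $b\ne0$. We write $d$ for its degree. All our maps are dissipative, that is, $|\det DF|<1$. The points with bounded forward or backward orbit form the sets $K^+$ and $K^-$. We set $J^\pm=\partial K^\pm$, $K=K^+\cap K^-$ and $J=J^+\cap J^-$, and $J^*$ is the closure of the saddle points. We call $J^*,J,J^+,K,K^+$ {\sl the five sets}. Each of them lies between $J^*$ and $K^+$.

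A {\sl family} $F_\lambda$ consists of H\'enon maps whose factors have fixed degrees and depend holomorphically on $\lambda$ near $0\in\bC^N$. For any of these sets $X$, the set $\liminf X$ consists of the points whose distance to $X(F_\lambda)$ tends to $0$ as $\lambda\to0$. The set $\limsup X$ consists of those for which this happens along some sequence. We say that $X$ is continuous at $0$ if both are equal to $X(F_0)$.

A periodic point $O$ of $F_0$ is {\sl semi-parabolic} if for some $q$ it is fixed by $F_0^q$ with a multiplier equal to 1. Take the least such $q$. The basin $\cB$ of $O$ is the open set on which the iterates of $F_0^q$ converge locally uniformly to $O$. Bedford, Smillie and Ueda proved the following.

\begin{theorem*}[{[BSU]}]
If a family has the local form $(x+x^2+\lambda^2+\cdots,\,b_\lambda y+\cdots)$ at a fixed point, then the five sets are discontinuous at $\lambda=0$, while $J^-=K^-$ is continuous.
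\end{theorem*}

Our first result removes all conditions on the period, the root of unity, the multiplicity and the unfolding. We say that $O$ {\sl splits} if there are arbitrarily small $\lambda$ for which $F_\lambda^q$ has at least two distinct fixed points near $O$. We say that an open set $V\subset K^+(F_0)$ {\sl implodes} if
$$V\cap\liminf K^+=\emptyset,\qquad V\subset\limsup J^+,\qquad V\cap K^-(F_0)\subset\limsup J^*.\eqno(0.1)$$
In that case a point of $V\cap K^-(F_0)$ belongs to $\limsup X$ but not to $\liminf X$, for each of the five sets $X$. So if $V$ implodes and meets $K^-(F_0)$, the five sets are discontinuous.

\begin{thmA}
Let $F_\lambda$ be any family, and let $O$ be any semi-parabolic point of $F_0$. If $O$ splits, then its whole basin $\cB$ implodes, and the five sets are discontinuous at $0$. If $O$ does not split, then for each of the five sets $X$, the sets $\liminf X$, $\limsup X$ and $X(F_0)$ coincide in $\cB$.
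\end{thmA}

Next we ask where else $K^+$ can be discontinuous. A component $U$ of the interior of $K^+$ is {\sl recurrent} if the forward orbit of some point of $U$ accumulates in $U$. It is {\sl wandering} if it is not periodic.

\begin{thmB}
In any family, $\liminf K^+$ contains $J^+(F_0)$ and every recurrent component of the interior of $K^+(F_0)$. In particular it contains the basins of all Siegel disks and Herman rings, whatever their rotation numbers.
\end{thmB}

\begin{corollary*}
Suppose that every non-recurrent component of the interior of $K^+(F_0)$ lies in a semi-parabolic basin. Then in any family, $\liminf K^+$ is $K^+(F_0)$ minus the basins of the semi-parabolic points which split. In the family of all H\'enon maps with the same degrees, $K^+$ is continuous at $F_0$ if and only if $F_0$ has no semi-parabolic point.
\end{corollary*}

Lyubich and Peters [LP] proved that when $|\det DF_0|<d^{-2}$, every periodic non-recurrent component lies in a semi-parabolic basin. For these maps the hypothesis of the Corollary says only that no component wanders. Our last result shows that the Corollary is false if its hypothesis is dropped.

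\begin{thmC}
Let $0<|b|<1$, and let $d$ be sufficiently large. There is a polynomial $P$ of degree $d$ such that every periodic point of $F(x,y)=(P(x)-by,x)$ is a saddle or a sink, and yet the five sets are discontinuous at $F$ among the maps of this form with the same $b$ and $d$. More precisely, a wandering component of $F$ contains an open set which implodes and meets $K^-$. Such polynomials are dense in a nonempty open set of polynomials of degree $d$.
\end{thmC}

We do not know whether every non-recurrent component must implode in the full parameter space. Also, the maps we construct do not satisfy $|b|<d^{-2}$.

Let us describe the closest earlier work. Dujardin and Lyubich [DL] extended semi-parabolic implosion to points of arbitrary multiplicity, in families where a multiplier crosses the unit circle. Their transit maps are less explicit than those of [BSU]. Theorem 1 below identifies the limits exactly and realizes every phase on the whole basin. It also applies when the neutral multipliers do not move, as for $x\mapsto x+(x^2-\lambda^2)^2$. Radu and Tanase [RT] proved continuity along certain hyperbolic approaches to a semi-parabolic map. Dinh and Sibony [DS, \S6] observed that a map is a point of continuity when the interior of $K^+$ consists of basins of sinks, and they raised the problem of studying the points of continuity. Wandering components of H\'enon maps were discovered by Berger and Biebler [BB], following a scenario of Colli and Vargas [CV]. The proof of Theorem C uses the mechanism of [BB], in which several tangencies are adjusted in turn, in a complex model where all the estimates can be given directly. What we add is the implosion of the component and the hyperbolicity of all cycles.

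As in [D, L, BSU], discontinuity comes from limits of high iterates of nearby maps. Let $O$ be a fixed point with a multiplier 1 and with multiplicity $\nu+1$. In \S1 we recall that $\cB$ is the union of $\nu$ open sets $\cB_e$, each with an incoming Fatou coordinate $\varphi^\iota$. There are also $\nu$ outgoing curves $\Sigma_{e'}\subset K^-$, each with an outgoing Fatou coordinate $\varphi^o$. In \S2 we prove:

\begin{thm1}
Suppose that $O$ splits. For each $e$ there are an $e'$ and holomorphic maps $\alpha\mapsto\lambda_n(\alpha)$, defined for large $n$ on $\{|\alpha|<\sqrt n\}$ and tending uniformly to $0$, with the following property. The map $\varphi^o:\Sigma_{e'}\to\bC$ has an entire inverse $\psi$, and
$$\lim_{n\to\infty}F^n_{\lambda_n(\alpha)}(p)=T_\alpha(p):=\psi(\varphi^\iota(p)+\alpha)$$
locally uniformly for $(\alpha,p)\in\bC\times\cB_e$.
\end{thm1}

The next statement serves for both Theorem A and Theorem C.

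\begin{thm2}
Let $V\subset K^+(F_0)$ be open, and let $\Delta\subset\bC$ be a disk. Suppose there are integers $k_n$ and holomorphic maps $\lambda_n$ on $\Delta$, tending uniformly to $0$, such that $F^{k_n}_{\lambda_n(\alpha)}(p)$ converges locally uniformly on $\Delta\times V$ to a map $g(\alpha,p)$. Suppose that for each $p\in V$ the set $g(\Delta,p)$ meets both $K^+(F_0)$ and its complement. Then $V$ implodes.
\end{thm2}

We use the following standard facts about the Green functions $G^\pm$ and about an arbitrary saddle point $Q$.
\begin{enumerate}
\item[(F1)] $G^\pm\ge0$ is plurisubharmonic, vanishes exactly on $K^\pm$, is pluriharmonic elsewhere, and satisfies $G^\pm\circ F=d^{\pm1}G^\pm$. It is continuous in $(\lambda,p)$, and $\max(G^+,G^-)\to\infty$ as $p\to\infty$, locally uniformly in $\lambda$. Each iterate of $F$ has finitely many fixed points. (See [FM, BS1, FS].)
\item[(F2)] $J^+$ is the closure of $W^s(Q)$, and $K^-=J^-$ is the closure of $W^u(Q)$. The sets $J^\pm$ are lower semicontinuous in $\lambda$, and $K^\pm$ are upper semicontinuous. (See [FM, BS2, BSU].)
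\item[(F3)] $W^s(Q)\cap W^u(Q)\subset J^*$. A holomorphic disk on which $G^+$ is not harmonic has a transverse intersection with $W^s(Q)$. (See [BLS, \S9] and [DL].)
\end{enumerate}

\noindent{\bf Proof of Theorem A.} Passing to an iterate does not change the five sets, so we take $q=1$. Suppose that $O$ splits, and let $\psi$ be as in Theorem 1. It is nonconstant and takes its values in $K^-$. Since $K$ is bounded, $\psi(\bC)$ is not contained in $K^+$. If it were disjoint from $K^+$, then $G^+\circ\psi$ would be a positive harmonic function on $\bC$, hence constant. This contradicts $G^+(\psi(\zeta+1))=d\,G^+(\psi(\zeta))$. So Theorem 2 applies to every relatively compact open subset of $\cB_e$, with $\Delta$ a large disk, and $\cB$ implodes. By Proposition 1.3, $\cB$ meets $K^-(F_0)$, so the five sets are discontinuous.

If $O$ does not split, then by Proposition 1.3 each compact subset of $\cB$ lies in the interior of $K^+(F_\lambda)$ for small $\lambda$. It is then disjoint from $J^*$, $J$ and $J^+$, and on it $K$ agrees with $K^-$, which is continuous by (F2). \qed

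\medskip
Theorem 2, Theorem B and the Corollary are proved in \S3. Theorem C is proved in \S\S4--5.

\section{Normal form and Fatou coordinates.}

In this section and the next, $O$ is a fixed point of $F_0$ with multipliers 1 and $b$, and $\lambda$ is small. The description of the basin and of the outgoing curves is due to Ueda [U1, U2] and Hakim [H]. We derive what we need in coordinates which are adapted to the perturbation.

\begin{proposition}
There are local coordinates, holomorphic in $\lambda$, and a monic polynomial $P=P_\lambda(x)$ of degree $\nu+1\ge2$ with $P_0=x^{\nu+1}$, such that $F_\lambda(x,y)=(x_1,y_1)$ is given by
$$x_1=x+P(x)a(x)+y\,c(x,y),\qquad y_1=y\,\beta(x,y)+P(x)^2\gamma(x).\eqno(1.1)$$
All coefficients are holomorphic in $\lambda$, and $a=1$, $c=0$, $\beta=b$ at $\lambda=x=y=0$. The fixed points near $O$ are the points $(x,0)$ with $P_\lambda(x)=0$.
\end{proposition}

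\begin{proof}
Start with $DF_0(O)={\rm diag}(1,b)$. The equation $y_1=y$ defines a graph $y=h_\lambda(x)$, with $h_0(0)=h_0'(0)=0$. Since $O$ is an isolated fixed point, the Weierstrass Preparation Theorem gives $x_1-x=Pa$ on this graph, with $a$ a unit. Take $y-h_\lambda(x)$ as the second coordinate. As $h_\lambda(x)-h_\lambda(x+Pa)$ is divisible by $P$, we obtain (1.1) with a term $P\gamma$ in place of $P^2\gamma$, and $\gamma=0$ at the origin.

Now replace $y$ by $y-P(x)k(x)$. On the curve $y=Pk$ we have $x_1-x\equiv P\,(a+kc(x,0))$ modulo $P^2$. So $y_1-P(x_1)k(x_1)$ is divisible by $P^2$ on this curve provided that
$$k\,\beta(x,0)+\gamma=k\,\bigl(1+P'(x)(a+k\,c(x,0))\bigr).$$
Since $P_0'(0)=0$ and $b\ne1$, the Implicit Function Theorem gives a solution $k(\lambda,x)$ which vanishes at the origin. Finally, a dilation of $x$ makes $a=1$ at the origin.
\end{proof}

We work where $|\beta|\le\theta$ and $|\gamma|\le C_0$, for some $\theta\in(|b|,1)$. Choose $M$ and $\theta'<1$ with $\theta M+C_0<\theta'M$, and set
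$$w=y/P_\lambda(x)^2,\qquad W_\lambda=\{|x|<r,\ P_\lambda(x)\ne0,\ |w|<M\},\qquad v=Pa.$$
On $W_\lambda$ we have
$$x_1=x+v(x)+O(P(x)^2),\qquad w_1=(\beta w+\gamma)\bigl(P(x)/P(x_1)\bigr)^2.\eqno(1.2)$$
The quotient $P(x_1)/P(x)$ is holomorphic in $(\lambda,x,w)$ and equals 1 when $\lambda=x=0$. For small $r$ we thus have $|w_1|\le\theta'M$. In particular, an orbit stays in $W_\lambda$ as long as $|x|<r$.

To measure time along orbits we use a 1-form introduced by Buff (see [PZ]):
$$\omega_\lambda=\frac{v'(x)}{\log(1+v'(x))}\,\frac{dx}{v(x)}.$$

\begin{lemma}
On $W_\lambda$, the segment $[x,x_1]$ contains no root of $P$, and $\int_x^{x_1}\omega_\lambda=1+O(P(x))$.
\end{lemma}

\begin{proof}
Write $v,v'$ for the values at $x$. We have $x_1-x=v(1+O(v))$, and $v(x+s(x_1-x))=v\,(1+sv'+O(v))$ for $0\le s\le1$. The first factor of $\omega_\lambda$ changes by $O(v)$ along the segment. It remains to note that $\int_0^1ds/(1+sv')=\log(1+v')/v'$.
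\end{proof}

Put $Z(x)=-1/(\nu x^\nu)$ and $R_0=1/(\nu r^\nu)$. Let $\rho_\lambda$ be the largest modulus of a root of $P_\lambda$. If $L$ is large and $r$ is small, then at the points of $W_\lambda$ with $|x|>L\rho_\lambda$ we have
$$\Bigl|\frac{\omega_\lambda}{dZ}-1\Bigr|<\frac1{20},\qquad|Z(x_1)-Z(x)-1|<\frac1{10},\qquad|P(x)|\le C|Z(x)|^{-1-1/\nu}.\eqno(1.3)$$
We call $e$ an {\sl incoming direction} if $e^\nu=-1$, and an {\sl outgoing direction} if $e^\nu=1$. In either case we set
$$S_\lambda(e)=\{x:\ |\arg(x/e)|<\pi/(2\nu),\ \ |\Re Z(x)|>R_0,\ \ |x|>L\rho_\lambda\}.$$
The function $Z$ maps this set univalently onto a convex subset of the right half-plane (incoming case) or of the left half-plane (outgoing case). Let $\Theta^\iota_\lambda$, respectively $\Theta^o_\lambda$, be the primitive of $\omega_\lambda$ on $S_\lambda(e)$ which agrees with $Z$ where $Z=2R_0$, respectively $Z=-2R_0$. By (1.3),
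$$|\Theta^{\iota/o}_\lambda-Z|\le|Z|/20.\eqno(1.4)$$

The {\sl petal} of a direction $e$ is $W_0\cap\{x\in S_0(e)\}$. We write $(x_m,y_m)$ for the coordinates of $F_0^m(p)$. For incoming $e$, let $\cB_e$ be the set of points whose forward orbit enters the petal of $e$.

\begin{proposition}
The basin $\cB$ is the disjoint union of the $\nu$ open sets $\cB_e$, and each of them meets $K^-(F_0)$. On $\cB_e$ the limit $\varphi^\iota(p)=\lim_{m\to\infty}(\Theta^\iota_0(x_m)-m)$ exists locally uniformly. If $O$ does not split, then each compact subset of $\cB$ lies in $K^+(F_\lambda)$ for small $\lambda$.
\end{proposition}

\begin{proof}
By (1.3) an incoming petal is forward invariant and converges uniformly to $O$. The errors in Lemma 1.2 are $O(m^{-1-1/\nu})$ along its orbits, so $\varphi^\iota$ exists.

Conversely, let $p\in\cB$. Suppose that $|y_m|\ge|x_m|$ for all large $m$. Then by (1.1) the orbit converges exponentially, and the matrices $DF_0$ along it differ summably from ${\rm diag}(1,b)$. So $DF_0^m(p)$ does not tend to $0$, which is impossible in $\cB$. Hence the orbit enters the cone $|y|<|x|$ arbitrarily near $O$. By (1.1) it stays there, and $x_{m+1}/x_m\to1$. It follows that $|w_{m+1}|\le(1+o(1))(\theta|w_m|+C_0)$, so the orbit enters $W_0$. By (1.3) it enters an incoming petal.

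In the coordinates $(Z,w)$ the petal is the product of a half-plane and a disk. An orbit in it has $|Z(x_m)-Z(x_0)-m|\le m/10$ and $|w_m|\le\theta'M$ for $m\ge1$. If $G^-$ were positive on the petal, Harnack's inequality would give $G^-(F_0^mp)\ge{\rm const}/m$. But $G^-(F_0^mp)=d^{-m}G^-(p)$. So the petal meets $K^-$.

If $O$ does not split, then $P_\lambda$ has a single root, which is holomorphic in $\lambda$. After a translation, $\rho_\lambda=0$. By (1.3) the sets $W_\lambda\cap\{x\in S_\lambda(e)\}$, for incoming $e$, are then forward invariant under $F_\lambda$. For small $\lambda$, a fixed iterate takes a given compact subset of $\cB$ into their union.
\end{proof}

For outgoing $e'$, let $\Sigma_{e'}$ be the set of points whose backward orbit eventually stays in the petal of $e'$. Such an orbit tends to $O$, so $\Sigma_{e'}\subset K^-$. As before, the limit $\varphi^o(p)=\lim_{m\to\infty}(\Theta_0^o(x_{-m})+m)$ exists, and $\varphi^o\circ F_0=\varphi^o+1$.

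\begin{lemma}
$\varphi^o$ is injective on $\Sigma_{e'}$.
\end{lemma}

\begin{proof}
Take two backward orbits with the same value of $\varphi^o$. Let $d_m$ and $d'_m$ be the distances between their values of $\Theta^o_0$ and of $w$ at time $-m$. Then $d_m\to0$, and $d'_m$ is bounded. By (1.3) the $x$-coordinates differ by at most $Cm^{-1-1/\nu}d_m$. For $\lambda=0$, the error in Lemma 1.2 is $x^{\nu+1}$ times a bounded holomorphic function of $(x,w)$. Also $w_1$ is holomorphic in $(x,w)$, with $\partial w_1/\partial w=b$ at $x=0$. So for large $m$, with $\kappa_m=Cm^{-1-1/\nu}$,
$$d_{m-1}\le d_m+\kappa_m(d_m+d_m'),\qquad d'_{m-1}\le\theta d'_m+\kappa_md_m.$$
The second inequality gives $d'_m\to0$. Their sum gives $d_{m-1}+d'_{m-1}\le(1+2\kappa_m)(d_m+d'_m)$. Since $\prod(1+2\kappa_m)$ converges, $d_m=d'_m=0$.
\end{proof}

\section{Convergence to the transition maps.}

We now prove Theorem 1. At the scale of its fixed points, $F_\lambda$ is modeled on a polynomial vector field. This point of view comes from dimension 1; see [O, BT]. We need just one trajectory of the vector field.

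\begin{lemma}
Let $Q$ be a monic polynomial of degree $\nu+1$ with at least two distinct roots. There are $T\ne0$ and a solution $\xi:(0,1)\to\bC$ of $\xi'=TQ(\xi)$ which tends to $\infty$ at both ends.
\end{lemma}

\begin{proof}
The function $\zeta(\xi)=\int_\infty^\xi ds/Q(s)=Z(\xi)(1+O(1/\xi))$ is single valued outside any disk containing the roots. So $\zeta=-\sigma^\nu/\nu$ for a local coordinate $\sigma$ at $\infty$. The inverse function $\Xi(\sigma)$ has a simple pole at 0 and satisfies $\Xi'=-\sigma^{\nu-1}Q(\Xi)$. Let $0<|\sigma|<R$ be the largest punctured disk to which it extends holomorphically. By uniqueness of solutions, $\Xi$ omits the roots of $Q$.

If $R=\infty$, then $\Xi$ is rational by Picard's Theorem. But a nonconstant rational function omits at most one value on $\bC$. So $R<\infty$, and there is a singular point $\sigma_0$ with $|\sigma_0|=R$. We have $\Xi(t\sigma_0)\to\infty$ as $t\uparrow1$, for otherwise the local existence theorem would continue $\Xi$ across $\sigma_0$. Take $\xi(t)=\Xi(t^{1/\nu}\sigma_0)$ and $T=-\sigma_0^\nu/\nu$.
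\end{proof}

Suppose that $O$ splits, and fix an incoming direction $e$. We restrict $\lambda$ to a disk through $0$ on which $O$ still splits, and pass to a branched cover on which the roots of $P_\lambda$ are holomorphic. Translating $x$, we put one root at $0$. The roots then have the form $a_i\epsilon+o(\epsilon)$, where $\epsilon$ is a power of $\lambda$ and the $a_i$ are not all equal. We apply Lemma 2.1 to $Q(\xi)=\prod(\xi-a_i)$.

We have $Z(\xi(t))\sim Tt$ and $Z(\xi(1-t))\sim-Tt$ as $t\to0$. If $\mu^\nu=T$, then replacing $\epsilon,a_i,\xi$ by $\epsilon/\mu,\mu a_i,\mu\xi$ reduces us to the case $T=1$. We choose the root $\mu$ so that $\xi(t)/|\xi(t)|\to e$ as $t\to0$. As $t\to1$, this quotient tends to an outgoing direction $e'$.

From now on $\epsilon$ lies in a narrow sector about the positive axis, on which we fix a branch $\lambda(\epsilon)$. We use $\epsilon$ as a subscript in place of $\lambda$, and write $S^\iota=S_\epsilon(e)$ and $S^o=S_\epsilon(e')$. Fix $\delta>0$ so small that
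\begin{itemize}
\item $|Z(\xi(t))-t|<t/10$ and $|Z(\xi(1-t))+t|<t/10$ for $0<t\le\delta$;
\item for small $\epsilon$, the inequality $|Z(x)|<2\delta|\epsilon|^{-\nu}$ implies $|x|>L\rho_\epsilon$.
\end{itemize}
The path $\Gamma_\epsilon=\epsilon\,\xi([\delta,1-\delta])$ runs from $S^\iota$ to $S^o$, and its distance from the roots of $P_\epsilon$ is comparable to $|\epsilon|$. We define the {\sl transit time}
$$\tau(\epsilon)=\Theta^\iota_\epsilon(\epsilon\xi(\delta))+\int_{\Gamma_\epsilon}\omega_\epsilon-\Theta^o_\epsilon(\epsilon\xi(1-\delta)).$$
It is holomorphic in $\epsilon$, and it takes the place of the quantity $\pi/\epsilon$ of [BSU].

\begin{lemma}
For large $n$ there is a holomorphic function $\epsilon_n(\alpha)$ on $\{|\alpha|<\sqrt n\}$ such that $\tau(\epsilon_n(\alpha))=n-\alpha$. Further, $n^{1/\nu}\epsilon_n\to1$ uniformly.
\end{lemma}

\begin{proof}
Under the substitution $x=\epsilon\xi$, the forms $\epsilon^\nu\omega_\epsilon$ converge to $d\xi/Q(\xi)$. By (1.3) they are dominated by $2|\xi|^{-\nu-1}|d\xi|$ on $S^\iota$ and $S^o$. Hence
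$$\lim_{\epsilon\to0}\epsilon^\nu\tau(\epsilon)=\zeta(\xi(\delta))+(1-2\delta)-\zeta(\xi(1-\delta))=1.$$
So the maps $z\mapsto\tau((nz)^{-1/\nu})/n$ converge to the identity near $z=1$. Their inverses do the same, and we evaluate them at $1-\alpha/n$.
\end{proof}

\noindent{\it Proof of Theorem 1.} Set $\lambda_n=\lambda\circ\epsilon_n$. Let $\alpha_n\to\alpha$ and $p_n\to p\in\cB_e$. Write $\epsilon=\epsilon_n(\alpha_n)$, and let $x_m$ now denote the first coordinate of $F^m_\epsilon(p_n)$. We follow this orbit in three stages.

{\it The incoming stage.} Let $N$ be any integer such that $F_0^N(p)$ is in the petal of $e$. For large $n$ we have $F_\epsilon^N(p_n)\in W_\epsilon$ and $x_N\in S^\iota$. By (1.3), the choice of $\delta$ and induction,
$$x_m\in S^\iota\quad{\rm and}\quad|Z(x_m)-Z(x_N)-(m-N)|\le(m-N)/10\qquad(N\le m\le\delta n).\eqno(2.1)$$

{\it The middle stage.} Put $\xi_m=x_m/\epsilon$. While $\xi_m$ stays in a bounded set, (1.2) gives
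$$\xi_{m+1}-\xi_m=(Q(\xi_m)+o(1))/n.$$
This is Euler's scheme for $\xi'=Q(\xi)$. By (2.1) the functions $t\mapsto\xi_{[tn]}$ are locally uniformly bounded on $(0,\delta]$, so they have convergent subsequences. Any limit $\tilde\xi$ solves the differential equation. By (2.1) it tends to $\infty$ as $t\to0$, within the sector $|\arg(\xi/e)|\le\pi/(2\nu)$. Thus $\zeta(\tilde\xi(t))=t$ for small $t$. The $\nu$ large solutions of this equation are asymptotic to the $\nu$ incoming directions, so $\tilde\xi=\xi$. The convergence of Euler's scheme now shows that $\xi_{[tn]}\to\xi(t)$ uniformly on $[\delta,1-\delta]$. In particular $x_{m_1}\in S^o$, where $m_1=[(1-\delta)n]$.

{\it The outgoing stage.} Suppose that $x_{m_1},\dots,x_m\in S^o$. We integrate $\omega_\epsilon$ along the polygon $x_N,\dots,x_m$. Its middle part follows $\Gamma_\epsilon$ to within $o(\epsilon)$, so it can be replaced by $\Gamma_\epsilon$. Lemma 1.2 gives
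$$\Theta^o_\epsilon(x_m)+\tau(\epsilon)-\Theta^\iota_\epsilon(x_N)=m-N+O\Bigl(\sum_{l=N}^{m-1}|P(x_l)|\Bigr).$$
In the first and last stages $\Re Z$ increases by at least $9/10$ at each step. In the middle stage $|P(x_l)|\le Cn^{-1-1/\nu}$. Using (1.3) and $\tau(\epsilon)=n-\alpha_n$, we obtain
$$\Theta^o_\epsilon(x_m)+n-m=\Theta^\iota_\epsilon(x_N)-N+\alpha_n+O\bigl(|\Re Z(x_N)|^{-1/\nu}+n^{-1/\nu}+|\Re Z(x_m)|^{-1/\nu}\bigr),\eqno(2.2)$$
where the constant does not depend on $N$, $m$ or $n$.

For fixed $N$ the right side of (2.2) is bounded. By (1.4) there is an $N'$, independent of $n$, such that
$$|Z(x_m)+n-m|\le(n-m)/10\qquad\hbox{if }m\le n-N'.\eqno(2.3)$$
If $N'$ is large, (2.3) and (1.3) imply that $x_{m+1}\in S^o$. By induction, (2.2) and (2.3) hold for all $m_1\le m\le n-N'$.

It follows that the points $F_\epsilon^n(p_n)=F_\epsilon^{N'}(F_\epsilon^{n-N'}p_n)$ are bounded. Let $p'$ be a limit point. By (2.3) and the bound $|w|\le\theta'M$, the point $F_0^{-l}(p')$ is in the petal of $e'$ for all $l\ge N'$. So $p'\in\Sigma_{e'}$. In (2.2) we put $m=n-l$, let $n\to\infty$, and then let $l,N\to\infty$. This gives $\varphi^o(p')=\varphi^\iota(p)+\alpha$.

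As $\alpha$ is arbitrary, $\varphi^o$ is onto, and by Lemma 1.4 it has an inverse $\psi$. We have shown that $F^n_{\lambda_n(\alpha_n)}(p_n)\to T_\alpha(p)$ whenever $(\alpha_n,p_n)\to(\alpha,p)$. This is locally uniform convergence, and it implies that $\psi$ is entire. \qed

\section{Upper and lower limits of Julia sets.}

\noindent{\it Proof of Theorem 2.} Let $p\in V$, and choose $\alpha$ with $g(\alpha,p)\notin K^+(F_0)$. By the continuity of $G^+$, a fixed neighborhood of $p$ is disjoint from $K^+(F_{\lambda_n(\alpha)})$ for large $n$. So $p\notin\liminf K^+$.

Fix a saddle point $Q$ of $F_0$, with continuation $Q_\lambda$. The function $G^+(g(\cdot,p))$ is nonnegative, has a zero, and is not identically zero. So it is not harmonic. By (F3), $g(\cdot,p)$ meets $W^s(Q)$ transversally at some $\alpha_0$. Let $p(\lambda)$ be any holomorphic map with $p(0)=p$. The maps $\alpha\mapsto F^{k_n}_{\lambda_n(\alpha)}(p(\lambda_n(\alpha)))$ converge to $g(\cdot,p)$, and compact pieces of $W^s(Q_\lambda)$ move holomorphically. By Hurwitz's Theorem there are $\alpha_n\to\alpha_0$ such that
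$$p(\lambda)\in W^s(Q_\lambda)\quad\hbox{for }\lambda=\lambda_n(\alpha_n).$$
Taking $p(\lambda)$ constant, we get $p\in\limsup J^+$. If $p\in W^u(Q)$, we can take $p(\lambda)\in W^u(Q_\lambda)$, and then $p\in\limsup J^*$ by (F3). Such points are dense in $V\cap K^-(F_0)$ by (F2), and $\limsup J^*$ is closed. \qed

\medskip
We turn to Theorem B. A recurrent component $U$ is periodic, and we may suppose that it is fixed. Write $b=\det DF_0$. By [BS2] there are two possibilities. The first is that $U$ is the basin of a sink. The second is that there is a biholomorphism $\Phi:A\times\bC\to U$ which conjugates $(z,w)\mapsto(\rho z,bw/\rho)$ to $F_0$. Here $A$ is a disk $\{|z|<1\}$ or an annulus $\{1<|z|<R\}$, and $|\rho|=1$, with $\rho$ not a root of unity. In the second case put $\phi(z)=\Phi(z,0)$.

\begin{lemma}
The map $\phi:A\to\bC^2$ has no holomorphic continuation across a point of $\partial A$.
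\end{lemma}

\begin{proof}
Otherwise the equation $\phi(\rho z)=F_0(\phi(z))$ continues $\phi$ across a whole boundary circle $C$. The zero set of $\phi'$ is discrete and invariant under $\rho$, so $\phi$ is an immersion on an annulus about $C$. On this annulus choose a holomorphic vector $N(z)$ with $\det(\phi'(z),N(z))=1$. The map $(z,w)\mapsto\phi(z)+wN(z)$ is locally biholomorphic near $C\times\{0\}$, and $F_0$ lifts to a map $(\rho z+O(w),\,bw/\rho+O(w^2))$. Along an orbit which starts near $C\times\{0\}$, the coordinate $w$ decreases geometrically, and the total change of $|z|$ is small. So $\phi(C)$ lies in the interior of $K^+$. It also lies in $\overline U$, hence in $U$. This is impossible, because $\phi:A\to U$ is proper.
\end{proof}

The idea of the proof of Theorem B is that a ball which escapes must drift across the rotation domain as a whole, and in doing so it continues $\phi$ past the boundary.

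\medskip
\noindent{\it Proof of Theorem B.} By (F2), $J^+(F_0)\subset\liminf K^+$. Compact subsets of the basin of a sink remain in $K^+$ under perturbation. It remains to consider $U\cong A\times\bC$, and we use the coordinates $(z,w)$.

Suppose that a ball $B\subset U$ is disjoint from $K^+(F_n)$, where $F_n=F_{\lambda_n}$ and $\lambda_n\to0$. Choose $p_0=(z_0,w_0)\in B$ with $z_0\ne0$. After scaling $w$ we have $|w_0|<1/2$. Choose $\delta$ so that $(z,w_0)\in B$ for $|z-z_0|\le\delta$. Let $A'\subset A$ be a concentric closed disk or annulus, of the same type as $A$, with $z_0$ in its interior. We take it so large that
$${\rm dist}(z_1,\partial A)<\delta|z_1/z_0|\qquad\hbox{for all }z_1\in\partial A'.\eqno(3.1)$$

On compact subsets of $A\times\bC$, the maps $F_n$ converge to the linear map. The $F_n$-orbit of $p_0$ escapes, so there is a first time $k_n$ at which its $z$-coordinate leaves $A'$, and $k_n\to\infty$. Until that time $|w_{k+1}|\le|b||w_k|+o(1)$. Passing to a subsequence, we have $F_n^{k_n}(p_0)\to\phi(z_1)$ with $z_1\in\partial A'$.

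The functions $G_n^+\circ F_n^{k_n}$ are positive and pluriharmonic on $B$, and they are bounded at $p_0$. By Harnack's inequality they are locally uniformly bounded. So are the functions $G^-_n\circ F_n^{k_n}=d^{-k_n}G_n^-$. By (F1) we may suppose that $F_n^{k_n}$ converges locally uniformly on $B$ to a holomorphic map $g$.

Next we use the graph transform near the linear map. It gives $\eta_n\to0$ with the following property. Let $p\in A'\times\{|w|\le1/2\}$, and let $\Gamma=\{z=\chi(w):|w|\le1\}$ be a graph through $F_n(p)$ with $|\chi'|\le\eta_n$. Then $F_n^{-1}\Gamma$ contains a graph of the same kind through $p$, on which $F_n$ contracts $w$-distances by the factor $(1+|b|)/2$. We pull back the vertical disk through $F_n^{k_n}(p_0)$ in this way $k_n$ times. We get graphs $\Gamma_n$ through $p_0$ which converge to $\{z_0\}\times\{|w|\le1\}$, and $F_n^{k_n}(\Gamma_n)$ shrinks to the point $\phi(z_1)$.

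Let $q\ge0$ be such that $z=\rho^{-q}z_0$ satisfies $|z-z_0|<\delta$. Then $F_0^q(z,w_0)$ is the limit of points $p_n\in\Gamma_n$. So $F_n^{-q}(p_n)\to(z,w_0)$, and
$$g(z,w_0)=\lim F_n^{k_n}F_n^{-q}(p_n)=\lim F_n^{-q}F_n^{k_n}(p_n)=F_0^{-q}\phi(z_1)=\phi(zz_1/z_0).$$
These points $z$ accumulate at $z_0$, so the identity holds for all $z$ near $z_0$. Thus $z\mapsto g(zz_0/z_1,w_0)$ continues $\phi$ to the disk of radius $\delta|z_1/z_0|$ about $z_1$. By (3.1) this contradicts Lemma 3.1. \qed

\medskip
Call a periodic point {\sl neutral} if it has a multiplier of modulus 1. The next lemma is well known (compare [BHI]).

\begin{lemma}
Let $F_\lambda$ be H\'enon maps with factors of fixed degrees, whose coefficients are affine functions on a Zariski open set $\Lambda\subset\bC^N$. Suppose that one of them has no neutral point. Then for each $q$, the set of $\lambda$ for which $F_\lambda^q$ has a neutral fixed point lies in the zero set of a nonzero real polynomial. The hypothesis holds if the constants $b$ of the factors are fixed and their polynomials are arbitrary of the given degrees.
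\end{lemma}

\begin{proof}
The set is semialgebraic, so it suffices to show that it has no interior. Let $\chi(\lambda,\mu)$ be the product of $\det(\mu-DF^q_\lambda(p))$ over the fixed points $p$ of $F_\lambda^q$, counted with multiplicity. These points are locally uniformly bounded, so $\chi$ is a monic polynomial in $\mu$ with coefficients holomorphic on $\Lambda$. If the set had interior, some local holomorphic root would have modulus 1 on an open set, and so would be a constant $\mu_0$. Then $\chi(\lambda,\mu_0)=0$ on all of $\Lambda$, contrary to the hypothesis.

For the last statement take the polynomials $M(x^{d_j}-1)$ with $M$ large. A cycle gives a periodic solution of $x_{n+1}+b_nx_{n-1}=M(x_n^{d_n}-1)$. Considering the largest term, we find $|x_n|\le2$. So each $x_n$ is close to a root of unity, where the derivative of the polynomial is large. The cone $|dy|\le|dx|$ is then invariant and expanded, and the cycle is a saddle.
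\end{proof}

\noindent{\it Proof of the Corollary.} The description of $\liminf K^+$ follows from Theorems A and B and upper semicontinuity. A semi-parabolic point which does not split remains a multiple fixed point of $F_\lambda^q$, and so remains neutral, for all small $\lambda$. By Lemma 3.2 this cannot happen in the full family. \qed

\section{A horseshoe with many folds.}

The notation of the last two sections is independent of that of \S\S1--3. We fix $0<|b|<1$ and write $\bD$ for the unit disk. An orbit of $F(x,y)=(P(x)-by,x)$ is a sequence of points $(x_n,x_{n-1})$ with
$$x_{n+1}+bx_{n-1}=P(x_n).$$
We take $P$ almost affine and expanding on many small disks, and almost quadratic on $m$ others. The use of Runge approximation to produce robust complex tangencies is due to Buzzard [Bu].

Let $\kappa>0$ be small, depending only on $b$. Define $s$, $\gamma$, $\theta$, and choose an integer $m$, by
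$$s=\kappa^{3/2},\qquad|b|=s^{6\gamma},\qquad\theta=1+\gamma/4,\qquad\theta^{m-1}\ge9.$$
We may suppose that $\gamma<1/10$. Put $\ell=1/(40m)$ and $R=4+3/\ell$. On $\bC^m$ we use the sup norm, and coordinates are indexed by $\bZ/m\bZ$.

Choose finitely many disks $D_i=D(a_i,3s_i)\subset D(0,2/3)$ with disjoint closures and $s_i\le2\kappa^{5/4}$, such that:
\begin{enumerate}
\item[$(*)$] if $|a|\le1/2$ and $\kappa^3\le\sigma\le\kappa^{5/4}$, there is an $i$ with $D_i\subset D(a,\kappa)$ and $\sigma\le s_i\le2\sigma$.
\end{enumerate}
To do this, place one disk of each dyadic size near each point of a grid of mesh $\kappa/2$. There is room, because the diameters at one grid point add up to $O(\kappa^{5/4})$. We call the indices $i$ {\sl letters}. Choose also disks $C_k=D(c_k,\rho)\subset D(0,2/3)$, $k\in\bZ/m\bZ$, whose closures are disjoint from one another and from the $\overline{D_i}$.

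Let $0<\varepsilon<\kappa/10$ satisfy $e^{2\varepsilon}\le s^{-\gamma/10}$. By Runge's Theorem there is a family of polynomials $P_t=P_0+\sum t_kL_k$ such that for $\|t\|\le R$,
$$\Bigl\|P_t(x)-\frac{x-a_i}{s_i}\Bigr\|_{C^2(\overline{D_i})}<\varepsilon,\qquad\Bigl\|P_t(x)-t_k-\frac{50}\rho(x-c_k)^2\Bigr\|_{C^2(\overline{C_k})}<\varepsilon.\eqno(4.1)$$
By adding a small multiple of $x^d$, we can give $P_0$ any sufficiently large degree $d>\max\deg L_k$. Let $F_t$ be the corresponding H\'enon map. Note that $|P_t'|\ge100$ on each $\overline{D_i}$.

By Rouch\'e's Theorem, $P_t$ has an inverse branch $g_i:D(0,2)\to D_i$. Let $w=i_1\cdots i_n$ be a word, and let $x_0,x_{n+1}\in\bD$. The equations $x_j=g_{i_j}(x_{j+1}+bx_{j-1})$, $1\le j\le n$, define a contraction. So there is a unique orbit segment with these end values and with $x_j\in D_{i_j}$. We set
$$A_w(x_0,x_{n+1})=x_1,\qquad B_w(x_0,x_{n+1})=bx_n,\qquad\sigma_w=\partial_2A_w(0,0),\qquad\hat\sigma_w=\partial_1B_w(0,0).$$
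These are holomorphic in all variables, including $t$. We usually omit $t$ from the notation.

\begin{lemma}
Let $w$ have length $n$, and let $\|t\|,\|t'\|<R$.
\begin{enumerate}
\item[(i)] $\hat\sigma_w=b^{n+1}\sigma_w$. On $\bD^2$ the quotients $\partial_2A_w/\sigma_w$ and $\partial_1B_w/\hat\sigma_w$ are within $\kappa$ of 1.
\item[(ii)] For any letter $i$ and word $w'$, the numbers $|\sigma_i|/s_i$ and $|\sigma_{ww'}|/|\sigma_w\sigma_{w'}|$ lie in $[0.9,1.1]$.
\item[(iii)] $|\sigma_w(t)|\le s^{-n\gamma/10}|\sigma_w(t')|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the tridiagonal matrix with diagonal entries $P_t'(x_j)$, with $-1$ above the diagonal and $-b$ below it. Differentiating the recurrence gives $M\,dx=b\,dx_0\,{\bf e}_1+dx_{n+1}\,{\bf e}_n$. By Cramer's rule, $\partial_2A_w=1/\det M$ and $\partial_1B_w=b^{n+1}/\det M$.

Whenever the diagonal entries lie in the disks $D(1/s_{i_j},\varepsilon)$, the $\ell^1$ operator norm of $M^{-1}$ is at most $1/98$. So $\partial\log\det M/\partial M_{jj}=(M^{-1})_{jj}$ has modulus less than 1. Each diagonal entry varies by at most $2\varepsilon$, and this gives (iii). For fixed $t$ we have $\sum_{j=1}^n|dx_j|\le|dx_0|+|dx_{n+1}|$ and $|P_t''|\le\varepsilon$. So $\log\det M$ stays within $2\varepsilon$ of its value at $(0,0)$, and this gives (i).

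The first part of (ii) follows from (4.1). For $ww'$, the diagonal blocks $M',M''$ of $M$ are matrices of $w,w'$ with suitable end values, and
$$\det M=\det M'\,\det M''\,\bigl(1-b\,(M'^{-1})_{nn}(M''^{-1})_{11}\bigr).$$
With (i), this gives the second part.
\end{proof}

By uniqueness, $A_{ww'}(z,\zeta)=A_w(z,\zeta')$, where $\zeta'$ lies in the disk of the first letter of $w'$. Likewise $B_{w'w}(\eta,z)=B_w(\eta',z)$, where $\eta'$ lies in the disk of the last letter of $w'$. For any $\zeta',\eta'\in\bD$, part (i) gives
$$|A_w(z,\zeta')-A_w(z,0)-\sigma_w\zeta'|\le\kappa|\sigma_w|,\qquad|B_w(\eta',z)-B_w(0,z)-\hat\sigma_w\eta'|\le\kappa|\hat\sigma_w|.\eqno(4.2)$$

Now we consider the folds. Let $h$ be holomorphic on $\bD$, with sup norm $\|h\|\le2$. On $C_k$ we have $|h'|\le3\|h\|$ and $|h''|\le18\|h\|$. By (4.1) and Rouch\'e's Theorem, $P_t-h$ has a unique critical point $\cp_k(h)$ in $C_k$, and it lies within $\rho/10$ of $c_k$. Let $\cv_k(h)$ be the critical value. Since $\Re(P_t-h)''\ge60$ on $C_k$, we have
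$$|\cp_k(h)-\cp_k(\tilde h)|\le\frac{\|h-\tilde h\|}{20},\qquad\cv_k(h)-\cv_k(\tilde h)=\int_0^1(\tilde h-h)\bigl(\cp_k(h+r(\tilde h-h))\bigr)\,dr.\eqno(4.3)$$
The second formula comes from differentiating the critical value in $r$. It shows that $|\cv_k(h)-\cv_k(\tilde h)|\le\|h-\tilde h\|$, and hence that $|\cv_k(h)-t_k|<3$.

\begin{lemma}
Let $E:\{\|t\|<R\}\to\bC^m$ be holomorphic, with $\|E(t)-t\|<3$. Then $E(t)-t$ is $\ell$-Lipschitz on $\{\|t\|\le4\}$. The map $E$ has a unique zero $t_E$. We have $\|t_E\|<3$, and $\|t-t_E\|\le2\|E(t)\|$ for $\|t\|\le4$.
\end{lemma}

\begin{proof}
The first statement is Cauchy's estimate. The rest follows by applying the contraction principle to $t\mapsto t-E(t)$.
\end{proof}

For words $v,u$ put
$$Y_k(v,u)=\cv_k\bigl(A_u(\cdot,0)+B_v(0,\cdot)\bigr).$$
This vanishes when the curve of orbits which arrive in $C_k$ along $v$ is tangent to the curve of orbits which leave along $u$. The next statement is our form of Newhouse's gap lemma.

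\begin{proposition}
There is a nonempty open set $\cU\subset\{\|t\|<3\}$ such that for every $t\in\cU$, every $k$ and every $n\ge1$, there are words $v,u$ of length $n$ with
$$\tfrac12s^n<|\sigma_u|<3s^n,\qquad\tfrac12s^{n+1/2}<|\hat\sigma_v|<3s^{n+1/2},\qquad|Y_k(v,u)|<\tfrac12|\sigma_u|.$$
\end{proposition}

\begin{proof}
For $n=1$, use $(*)$ to fix letters $u,v$ with $s_u/s$ and $|b|^2s_v/s^{3/2}$ in $[1,2]$. The first two conditions then hold for all $t$. Let $\cU$ be the set where $\|t\|<3$ and the third holds for all $k$. By Lemma 4.2 the $m$ functions $Y_k(v,u)$ have a common zero, so $\cU\ne\emptyset$.

Suppose that $v,u$ have been found for $n$. We apply $(*)$ with $a=Y_k(v,u)/\sigma_u$ and $\sigma=s^{n+1}/|\sigma_u|$, and obtain a letter $i$. By Lemma 4.1(ii), $|\sigma_{ui}|/s^{n+1}\in[0.81,2.42]$. By (4.2), the function $A_{ui}(\cdot,0)-A_u(\cdot,0)$ is everywhere within $2\kappa|\sigma_u|$ of the constant $Y_k(v,u)$. Since $24\kappa<s^{1/2}$, formula (4.3) gives
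$$|Y_k(v,ui)|\le2\kappa|\sigma_u|<\tfrac12|\hat\sigma_v|.$$
Now we apply $(*)$ with $a=Y_k(v,ui)/\hat\sigma_v$ and $\sigma=s^{n+3/2}/|b\hat\sigma_v|$, and obtain a letter $i'$. In the same way, $|\hat\sigma_{i'v}|/s^{n+3/2}\in[0.81,2.42]$ and $|Y_k(i'v,ui)|\le2\kappa|\hat\sigma_v|<\frac12|\sigma_{ui}|$.
\end{proof}

\section{Implosion of a wandering component.}

Keep the polynomials $L_k$ fixed. The pairs $(P_0,t^0)$ such that $P_0$ has degree $d$, (4.1) holds and $t^0\in\cU$ form a nonempty open set. By Lemma 3.2, the pairs for which $F_0$ has no neutral point are dense in it. We fix such a pair. To prove Theorem C it suffices to find a parameter $t^*$ with the stated properties arbitrarily close to $t^0$.

Let $N$ be a large integer, and set
$$n_j=\lceil N\theta^j\rceil,\qquad\delta_j=s^{N\theta^j},\qquad\Delta_j=\delta_j^{1/2}.$$
Thus $\delta_{j+1}=\delta_j^\theta$. Constants $C$ will be independent of $N$ and of the indices $j,J$. We absorb them into powers of $\delta_j$ by taking $N$ large.

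We will choose words $v_j,u_j$ of length $n_j$ by applying Proposition 4.3, with $k=j$ modulo $m$, at parameters which depend on $j$. Put $w_j=u_jv_{j+1}$. The orbits we construct visit $C_1$, follow $w_1$, visit $C_2$, follow $w_2$, and so on. For all $\|t\|<R$ we have
$$|\sigma_{u_j}|,\,|\hat\sigma_{v_j}|\le\delta_j^{1-\gamma},\qquad|\sigma_{u_j}|,\,|\sigma_{w_j}|\ge\delta_j^{2-5\gamma},\qquad|\hat\sigma_{w_j}|\le\delta_{j+1}^{2-\gamma}.\eqno(5.1)$$
Indeed, by Lemma 4.1(iii), $|\sigma_{u_j}|$ and $|\hat\sigma_{v_j}|$ lie between $C^{-1}\delta_j^{1+\gamma/10}$ and $C\delta_j^{1-\gamma/10}$. By parts (i) and (ii),
\begin{align*}
|\sigma_{w_j}|&\ge C^{-1}|\sigma_{u_j}\hat\sigma_{v_{j+1}}|\,|b|^{-n_{j+1}}\ge C^{-1}\delta_j^{(1+\theta)(1+\gamma/10)-6\gamma},\\
|\hat\sigma_{w_j}|&\le C|\sigma_{u_j}\hat\sigma_{v_{j+1}}|\le C\delta_{j+1}^{(1+1/\theta)(1-\gamma/10)},
\end{align*}
and (5.1) follows. The gain $6\gamma$ in the first line comes from dissipation.

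We give the first word an infinite past. Fix a letter $i$, and let $B_\infty(z)$ be a limit of a subsequence of $B_{i^nv_1}(0,z)$ as $n\to\infty$, locally uniformly in $(z,t)$. The backward orbit of $(z,B_\infty(z)/b)$ is bounded, so this point lies in $K^-(F_t)$.

\medskip\noindent{\bf Chains of tangencies.} Suppose that $v_j,u_j$ have been chosen for $j\le J$, and let $\alpha\in\bD$. Given points $z_j\in\overline{C_j}$, $1\le j\le J$, set
$$h_j(z)=A_{w_j}(z,z_{j+1})+B_{w_{j-1}}(z_{j-1},z).$$
Here and below, the second term means $B_\infty(z)$ when $j=1$, and the first term means $A_{u_J}(z,\alpha)$ when $j=J$. By (4.3) the map $(z_j)\mapsto(\cp_j(h_j))$ contracts the sup norm by a factor $1/20$. Let $z_j^J(t,\alpha)$ be its fixed point, and let $E_j^J(t,\alpha)=\cv_j(h_j)$ be the corresponding critical values. These functions are holomorphic, and $|E_j^J-t_j|<3$.

If we replace $A_{u_J}(z,0)$ by $A_{u_J}(z,\zeta(z))$, where $\zeta:\bD\to\bD$ is holomorphic, then this term changes by at most $2|\sigma_{u_J}|$. By the contraction, all the critical points and values change by at most $C|\sigma_{u_J}|$. Changing $\alpha$ is a replacement of this kind. So is passing from $J$ to $J+1$, as far as the first $J$ equations are concerned. Thus for $j\le J$,
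$$|E^J_j(t,\alpha)-E^J_j(t,0)|+|E^{J+1}_j(t,0)-E^J_j(t,0)|\le C\delta_J^{1-\gamma},\eqno(5.2)$$
and the same holds for the $z_j^J$. Since $w_{J-1}$ ends with $v_J$, (4.2) and (4.3) also give
$$|E^J_J(t,0)-Y_J(v_J,u_J)|\le2\delta_J^{1-\gamma}.\eqno(5.3)$$

For $j\le0$ we put $E^J_j=t_j-t_j^0$. By Lemma 4.2, the last $m$ functions $E^J_j(\cdot,\alpha)$, $J-m<j\le J$, have a unique common zero $t^J(\alpha)$. It is holomorphic in $\alpha$. We write $t^J=t^J(0)$. By (5.2),
$$\|t^J(\alpha)-t^J\|\le C\delta_J^{1-\gamma}.\eqno(5.4)$$

\medskip\noindent{\bf The choice of words.} Let $\omega=(\omega_1,\omega_2,\dots)$ be any sequence of fourth roots of unity. This freedom will be used to avoid neutral points. Given $t^{J-1}$, let $v_J,u_J$ be the words provided by Proposition 4.3 at the parameter
$$t'=t^{J-1}+\omega_J\Delta_J{\bf e}_J,$$
where ${\bf e}_J$ is a coordinate vector of $\bC^m$. We make all choices by a fixed rule, so that $t^J$ depends only on $\omega_1,\dots,\omega_J$.

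\begin{proposition}
For large $N$ this construction continues indefinitely. The maps $t^J(\alpha)$ converge, uniformly in $\alpha$ and $\omega$, to a point $t^*=t^*(\omega)$. For all $J\ge1$,
$$\|t^*-t^{J-1}-\omega_J\Delta_J{\bf e}_J\|\le4\ell\Delta_J,\eqno(5.5)$$
$$|E^J_j(t^J(\alpha),\alpha)|\le\delta_j^4\qquad(1\le j\le J).\eqno(5.6)$$
\end{proposition}

\begin{proof}
By (5.3) and Proposition 4.3, $|E^J_J(t',0)|\le C\delta_J^{1-\gamma}$. If $J-m<j<J$, then $E_j^{J-1}(t^{J-1},0)=0$, and $t'$ has the same $j$th coordinate as $t^{J-1}$. By Lemma 4.2 and (5.2), we get $|E^J_j(t',0)|\le\ell\Delta_J+C\delta_{J-1}^{1-\gamma}$. Since $(1-\gamma)/\theta>1/2$, Lemma 4.2 gives $\|t^J-t'\|\le3\ell\Delta_J$.

For large $N$ we have $\sum_{j>J}2\Delta_j\le\ell\Delta_J$. So all the parameters stay within $3\Delta_1$ of $t^0$, hence in $\cU$. With (5.4), this proves the convergence and (5.5).

The left side of (5.6) vanishes if $j>J-m$. Otherwise put $J'=j+m-1$, so that $E_j^{J'}(t^{J'},0)=0$. We have $\|t^J(\alpha)-t^{J'}\|\le C\Delta_{J'}$. By (5.2) and the Lipschitz bound, the left side is at most $C\Delta_{J'}\le C\delta_j^{9/2}$.
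\end{proof}

\begin{proposition}
There is an $\omega$ such that $F_{t^*(\omega)}$ has no neutral point.
\end{proposition}

\begin{proof}
By Lemma 3.2, the parameters $t$ with a neutral point lie in the zero sets of countably many nonzero real polynomials. Each zero of such a polynomial is a regular zero of the polynomial itself or of one of its partial derivatives of some order. So these parameters are covered by countably many compact sets $X$, each contained in a set $\{\Psi=0,\ d\Psi\ne0\}$ with $\Psi$ a real polynomial. The map $\omega\mapsto t^*(\omega)$ is continuous on a Cantor set. By Baire's Theorem, it suffices to show that the preimage of each $X$ has no interior.

Let $t^*(\omega)\in X$, and evaluate $d\Psi$ at this point. For some $k$ its restriction to $\bC{\bf e}_k$ has norm at least $\|d\Psi\|/m$. Let $J\equiv k$ modulo $m$. There is a fourth root of unity $\omega_J'$ with $|d\Psi((\omega'_J-\omega_J){\bf e}_k)|\ge\|d\Psi\|/(2m)$. Let $\omega'$ be $\omega$ with this one entry changed. By (5.5), $t^*(\omega')-t^*(\omega)$ is within $\Delta_J/(5m)$ of $(\omega'_J-\omega_J)\Delta_J{\bf e}_k$. Hence
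$$|\Psi(t^*(\omega'))|\ge\frac{3}{10m}\|d\Psi\|\Delta_J-O(\Delta_J^2),$$
which is positive for large $J$. Finally, $\omega'\to\omega$ as $J\to\infty$.
\end{proof}

We fix such an $\omega$. By the analogue of (5.2) for $z_1^J$, the points $z_1^J(t^J(\alpha),\alpha)$ converge uniformly to a point $z^*$. Define the connected open set
$$V=\{(x,y):\ |x-z^*|<\delta_1^2/2,\ \ |by-B_\infty(x)|<\delta_1^4\},$$
where $B_\infty$ is taken at $t^*$. It contains the point $(z^*,B_\infty(z^*)/b)$ of $K^-(F_{t^*})$. Let $T_1=0$ and $T_{j+1}=T_j+n_j+n_{j+1}+1$.

\begin{proposition}
Let $J$ be large, $|\alpha|<3/4$, $t=t^J(\alpha)$ and $z_j=z_j^J(t,\alpha)$. For $p\in V$ and $1\le j\le J$, the point $(x,y)=F_t^{T_j}(p)$ satisfies
$$|x-z_j|\le\delta_j^2,\qquad|by-B_{w_{j-1}}(z_{j-1},x)|\le\delta_j^{4-2\gamma}.\eqno(5.7)$$
Between these times the orbit follows the words $w_j$. At time $T_J+n_J+1$ it is at a point $(x',y')$ with $|x'-\alpha|\le\delta_{J+1}^2$ and $|y'|<2/3$.
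\end{proposition}

\begin{proof}
For large $J$, (5.7) holds for $j=1$ on all of $V$. Suppose that it holds for some $j<J$. The next term of the orbit is $X=P_t(x)-by$, and
$$X-A_{w_j}(x,z_{j+1})=(P_t-h_j)(x)-\bigl(by-B_{w_{j-1}}(z_{j-1},x)\bigr).$$
The function $P_t-h_j$ has a critical point at $z_j$, with value $E_j^J$. By (5.6) and (5.7) the right side has modulus at most $C\delta_j^{4-2\gamma}$. By Lemma 4.1(i) and (5.1), the equation $A_{w_j}(x,x')=X$ has a solution with
$$|x'-z_{j+1}|\le C\delta_j^{4-2\gamma}/|\sigma_{w_j}|\le C\delta_j^{2+3\gamma}\le\delta_{j+1}^2.$$
So the orbit follows $w_j$ and arrives at $(x',y')$, where $by'=B_{w_j}(x,x')$. Further,
$$|by'-B_{w_j}(z_j,x')|\le2|\hat\sigma_{w_j}|\,\delta_j^2\le\delta_{j+1}^{4-2\gamma}.$$
This is (5.7) for $j+1$. For $j=J$, the same computation of $x'$, with $u_J$ and $\alpha$ in place of $w_j$ and $z_{j+1}$, gives the last statement.
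\end{proof}

\noindent{\it Proof of Theorem C.} Put $F=F_{t^*}$. By Proposition 5.2 and dissipation, every periodic point of $F$ is a saddle or a sink. Letting $J\to\infty$ in Proposition 5.3, we see that the $F$-orbits of points of $V$ are bounded. So $V$ lies in a component $U$ of the interior of $K^+(F)$.

We check the hypotheses of Theorem 2, with $t^*$ as the base parameter and $\Delta=D(0,3/4)$. By Proposition 5.3 and Montel's Theorem, a subsequence of the maps $F_{t^J(\alpha)}^{T_J+n_J+1}(p)$ converges on $\Delta\times V$ to a map
$$g(\alpha,p)=(\alpha,h(\alpha,p)),\qquad|h|\le2/3.$$
Fix $p\in V$ and a letter $i$. For each $n$, the function $\alpha\mapsto A_{i^n}(h(\alpha,p),0)$ maps $\Delta$ into its relatively compact subset $D_i$, so it has a fixed point. Let $\alpha_0\in\overline{D_i}$ be a limit of these fixed points. The forward orbit of $g(\alpha_0,p)$ has all its first coordinates in $\overline{D_i}$, so $g(\alpha_0,p)\in K^+(F)$.

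By Cauchy's estimate, $|\partial_\alpha h(\alpha_0,p)|\le8$. Since $|P'_{t^*}|\ge100$ on $\overline{D_i}$, the tangent vector $\partial_\alpha g(\alpha_0,p)$ grows exponentially under iteration. If $g(\Delta,p)$ were contained in $K^+(F)$, the maps $F^n\circ g(\cdot,p)$ would be uniformly bounded, and this growth would be impossible. So $g(\Delta,p)$ also meets the complement of $K^+(F)$.

By Theorem 2, $V$ implodes in the family $F_t$, and therefore in any family which contains it. Since $V$ meets $K^-(F)$, the five sets are discontinuous at $F$.

It remains to see that $U$ wanders. By (5.7) the diameter of $F^{T_j}(V)$ tends to $0$, so every limit of $F^{T_j}$ on $U$ is constant. If $F^q(U)=U$ with $q\ge1$, then $F^{T_j+q}(p)-F^{T_j}(p)\to0$ for $p\in V$. But once $n_j\ge q$, the first coordinates of these two points lie in the disjoint compact sets $\bigcup\overline{D_i}$ and $\bigcup\overline{C_k}$. This is a contradiction.

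Finally $\|t^*-t^0\|\le3\Delta_1$, which tends to $0$ as $N\to\infty$. This gives the density statement. \qed

\bigskip
\centerline{\bf References}

\begin{enumerate}
\item[{[BB]}] P. Berger and S. Biebler, Emergence of wandering stable components. J. Amer. Math. Soc. 36 (2023), 397--482.

\item[{[BHI]}] G. Buzzard, S. Hruska and Yu. Ilyashenko, Kupka-Smale theorem for polynomial automorphisms of $\bC^2$ and persistence of heteroclinic intersections. Invent. Math. 161 (2005), 45--89.

\item[{[BLS]}] E. Bedford, M. Lyubich and J. Smillie, Polynomial diffeomorphisms of $\bC^2$. IV. The measure of maximal entropy and laminar currents. Invent. Math. 112 (1993), 77--125.

\item[{[BS1]}] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\bC^2$: currents, equilibrium measure and hyperbolicity. Invent. Math. 103 (1991), 69--99.

\item[{[BS2]}] E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\bC^2$. II. Stable manifolds and recurrence. J. Amer. Math. Soc. 4 (1991), 657--679.

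\item[{[BSU]}] E. Bedford, J. Smillie and T. Ueda, Parabolic bifurcations in complex dimension 2. arXiv:1208.2577. Published as: Semi-parabolic bifurcations in complex dimension two. Comm. Math. Phys. 350 (2017), 1--29.

\item[{[BT]}] X. Buff and Tan Lei, Dynamical convergence and polynomial vector fields. J. Differential Geom. 77 (2007), 1--41.

\item[{[Bu]}] G. Buzzard, Infinitely many periodic attractors for holomorphic maps of 2 variables. Ann. of Math. 145 (1997), 389--417.

\item[{[CV]}] E. Colli and E. Vargas, Non-trivial wandering domains and homoclinic bifurcations. Ergodic Theory Dynam. Systems 21 (2001), 1657--1681.

\item[{[D]}] A. Douady, Does a Julia set depend continuously on the polynomial? Proc. Sympos. Appl. Math. 49, Amer. Math. Soc., 1994, 91--138.

\item[{[DL]}] R. Dujardin and M. Lyubich, Stability and bifurcations for dissipative polynomial automorphisms of $\bC^2$. Invent. Math. 200 (2015), 439--511.

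\item[{[DS]}] T.-C. Dinh and N. Sibony, Rigidity of Julia sets for H\'enon type maps. J. Mod. Dyn. 8 (2014), 499--548.

\item[{[FM]}] S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms. Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\item[{[FS]}] J.-E. Forn\ae ss and N. Sibony, Complex H\'enon mappings in $\bC^2$ and Fatou-Bieberbach domains. Duke Math. J. 65 (1992), 345--380.

\item[{[H]}] M. Hakim, Attracting domains for semi-attractive transformations of $\bC^p$. Publ. Mat. 38 (1994), 479--499.

\item[{[L]}] P. Lavaurs, Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques. Th\`ese, Universit\'e Paris-Sud, 1989.

\item[{[LP]}] M. Lyubich and H. Peters, Classification of invariant Fatou components for dissipative H\'enon maps. Geom. Funct. Anal. 24 (2014), 887--915.

\item[{[O]}] R. Oudkerk, The parabolic implosion for $f_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$. Thesis, University of Warwick, 1999.

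\item[{[PZ]}] C. L. Petersen and S. Zakeri, Buff forms and invariant curves of near-parabolic maps. arXiv:2412.17125.

\item[{[RT]}] R. Radu and R. Tanase, Semi-parabolic tools for hyperbolic H\'enon maps and continuity of Julia sets in $\bC^2$. Trans. Amer. Math. Soc. 370 (2018), 3949--3996.

\item[{[U1]}] T. Ueda, Local structure of analytic transformations of two complex variables. I. J. Math. Kyoto Univ. 26 (1986), 233--261.

\item[{[U2]}] T. Ueda, Local structure of analytic transformations of two complex variables. II. J. Math. Kyoto Univ. 31 (1991), 695--711.
\end{enumerate}

\end{document}
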